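# Spontaneous emission of atoms from colliding Bose-Einstein condensates: a derivation from the full many-body Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms scattered out of colliding condensates are usually described by a quadratic Hamiltonian with a contact coupling and undepleted classical sources. We derive their number and statistics from the full many-body Hamiltonian, with error bounds. The interaction is a smooth repulsive potential of any strength, and the wavepackets may have any smooth, rapidly decaying shape.

Let $N$ be the number of atoms and $L$ the size of the packets in units of the range of the potential. For $N\le L^{3/2-\varepsilon}$ we prove the elastic loss formula, with the exact differential cross section. For $N\le L^{4/3-\varepsilon}$ the whole state is close in norm to an undepleted condensate with a squeezed vacuum, and the halo is a Poisson process of pairs. The exponent $4/3$ is sharp for this description.

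---

Two condensates that pass through each other emit a halo of atom pairs. Such halos have been observed in the s-wave regime [1] and at energies where higher partial waves contribute [2]. The halo modes are initially empty, so the Gross-Pitaevskii equation does not populate them. The resulting loss has been modelled by a complex scattering length [3] and by a truncated cumulant hierarchy containing the two-body T matrix [4].

Bach, Trippenbach and Rzążewski [5] treated the process in analogy with parametric down conversion. They replaced the condensates by c-numbers and kept a quadratic Hamiltonian for the empty modes. This gave the pair statistics for plane waves, and the loss from Gaussian packets to first order in the coupling. Later work included Bose enhancement [6] and mean-field effects [7], or simulated the collision stochastically [8]. None of these treatments bounds the distance from the solution of the many-atom Schrödinger equation. Such bounds exist for slowly moving condensates [9,10], but they do not cover the momenta that create a halo. The purpose of this article is to prove them for a collision.

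We set $\hbar=m=1$ and take the range of the interaction as the unit of length. The Hamiltonian is

$$H=\frac12\int\nabla a_x^\dagger\cdot\nabla a_x\,dx+\frac12\iint V(x-y)\,a_x^\dagger a_y^\dagger a_ya_x\,dx\,dy. \tag{1}$$

The potential $V$ is smooth, radial, nonincreasing in $|x|$ and zero for $|x|\ge1$. It need not be weak. The condensate wavefunction is

$$\phi(x)=c_LL^{-3/2}\left[f_+(x/L)e^{i\mathbf Q\cdot x}+f_-(x/L)e^{-i\mathbf Q\cdot x}\right]. \tag{2}$$

Here $\mathbf Q\ne0$ is fixed, $f_\pm$ are fixed Schwartz functions with $\|f_+\|^2+\|f_-\|^2=1$, and $c_L\to1$ normalizes $\phi$. This covers Bragg splitting as well as full collisions.

For a kernel $f$ we write $a^\dagger(f)=\int f\,a^\dagger_{x_1}\cdots a^\dagger_{x_n}$. Let $\Omega$ be the vacuum and $W$ the displacement operator. We study

$$\Psi(t)=e^{-itH}W(\sqrt N\phi)\Omega,\qquad 0\le t\le TL,$$

with $T$ arbitrary but fixed, $N\geq1$ and $L\to\infty$. Two parameters will appear:

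$$\gamma=N/L^2,\qquad \eta=N^{3/2}/L^2=L\gamma^{3/2}.$$

The notation $X\prec Y$ means that, for every $\delta>0$, $X\le L^\delta Y$ for large $L$, uniformly in $N$ and $t$.

Let $\phi_t=e^{it\Delta/2}\phi$, and let $H_n$ be (1) restricted to $n$ atoms. The two-body scattered wave is

$$u_2(t)=e^{-itH_2}(\phi\otimes\phi)-\phi_t\otimes\phi_t .$$

We call an atom scattered if its momentum lies outside $\Lambda_0$, the union of the balls of radius $L^{-3/4}$ around $\pm\mathbf Q$. Let $\mathcal N_\Lambda$ count the atoms with momenta in a set $\Lambda$, and put

$$\mathcal S_\Lambda=N^2\int_\Lambda d\mathbf p\int d\mathbf q\,|\hat u_2(\mathbf p,\mathbf q)|^2,\qquad \mathcal S=N^2\|u_2\|^2 .$$

Finally, let $F(\omega)$ be the exact Bose-symmetrized scattering amplitude of $V$ at relative momentum $Q$, and let $\sigma=\frac12\int|F|^2d\omega$ be the cross section. We shall prove the following for every $\varepsilon>0$.

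**(A)** *Let $N\le L^{3/2-\varepsilon}$. For all $\delta,A>0$, large $L$ and every Borel set $\Lambda$ disjoint from $\Lambda_0$,*

$$\mathrm{Prob}\left\{|\mathcal N_\Lambda-\mathcal S_\Lambda|>L^\delta(1+\eta)(1+N/L)\right\}\le L^{-A}. \tag{3}$$

*The same holds for the initial state $\phi^{\otimes N}$ with a definite number of atoms. At $t=\tau L$ the measure $L^2|\hat u_2|^2d\mathbf p\,d\mathbf q$ converges weakly to the measure*

$$2Q\,I(\tau)\,|F(\omega)|^2d\omega \quad\text{on}\quad (\mathbf p,\mathbf q)=(Q\omega,-Q\omega), \tag{4}$$

*where*

$$I(\tau)=\int_0^\tau d\tau'\int dX\,|f_+(X-\mathbf Q\tau')|^2\,|f_-(X+\mathbf Q\tau')|^2 .$$

*In particular, if also $N\ge L^{1+\varepsilon}$, the number of scattered atoms is $(N/L)^2[4Q\sigma I(\tau)+o(1)]$, both in the mean and with probability at least $1-L^{-A}$.*

**(B)** *Let $N\le L^{4/3-\varepsilon}$ and $z=Nu_2(t)$. Then, for a suitable phase $\vartheta$,*

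$$\|\Psi(t)-e^{i\vartheta}\Xi(t)\|\prec\eta,\qquad \Xi=W(\sqrt N\phi_t)\frac{e^{a^\dagger(z)/2}\Omega}{\|e^{a^\dagger(z)/2}\Omega\|}. \tag{5}$$

*Up to an error $\prec\eta$ in total variation, the momenta of the scattered atoms are distributed as the points outside $\Lambda_0$ of a Poisson process of pairs with intensity $\frac12|\hat z|^2d\mathbf p\,d\mathbf q$. Their number is, to the same accuracy, twice a Poisson variable of mean $\mathcal S/2$.*

**(C)** *If $N\le L^{3/2-\varepsilon}$, $N/L^{4/3}\to\infty$ and $\sigma I(\tau)>0$, then $\langle\Psi,\Xi\rangle\to0$ at $t=\tau L$.*

The proof has three parts. We first bound the connected wavefunctions of any fixed number of atoms. From them we build a many-atom state that approximates $\Psi$ to any power of $1/L$. We then read off the statistics and evaluate $u_2$. We may assume $\varepsilon<1/8$.

Divide momentum space into cubes of side $1/L$, which we call cells. By "few" cells we mean $L^{o(1)}$ of them. The functions $\hat f_\pm$ decay faster than any power, so they can be cut off at a radius $L^{o(1)}$ with an error $O(L^{-\infty})$ in $\phi$. This changes $\Psi$, $u_2$ and $\Xi$ only by $O(L^{-\infty})$. We therefore assume that $\hat\phi$ is supported in few cells, all inside $\Lambda_0$.

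Let us begin with a set $B$ of $n$ labelled atoms. As in coupled-cluster theory [11], define connected wavefunctions $u_B$ by

$$e^{-itH_B}\phi^{\otimes B}=\sum_{\{B_1,B_2,\dots\}}u_{B_1}u_{B_2}\cdots, \tag{6}$$

where the sum runs over partitions of $B$. We also write $u_n$ for $u_B$, so that $u_1=\phi_t$. For $n\ge2$, with $V_{ij}=V(x_i-x_j)$,

$$(i\partial_t-H_B)u_B=\sum_{\{B',B''\}}\ \sum_{i\in B',\,j\in B''}V_{ij}u_{B'}u_{B''},\qquad u_B(0)=0. \tag{7}$$

The outer sum is over partitions into two blocks. To check (7), insert its solutions into the right side of (6) and apply $i\partial_t-H_B$. Every interaction between two blocks occurs twice, with opposite signs.

Inverting (6) expresses $u_B$ as a finite sum of products of exact few-body solutions. Hence its total momentum lies in few cells. All its Sobolev norms are bounded uniformly in $t$ and $L$, since $V$ is smooth and the powers of the Hamiltonians are conserved.

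Let $\mathcal P$ be a partition of $B$ into $r$ blocks. Let $\Pi$ be a projector that confines the total momentum of each block to a prescribed cell, and put $\|f\|_{\mathcal P}=\sup\|\Pi f\|$, the supremum being over the choice of cells. We call $f$ a *cluster kernel* if its total momentum lies in few cells and

$$\|f\|_{\mathcal P}\prec L^{-(n+r-2)}\qquad\text{for every }\mathcal P. \tag{8}$$

We claim that $u_n$, and each term on the right of (7), is a cluster kernel. Thus every further atom costs a factor $1/L$, and so does every further momentum constraint. Two tools are needed.

The first tool concerns the total momentum $\mathbf P_E$ of a subset $E$ of the atoms. If $i\in E$ and $j\notin E$, then

$$\big\|V_{ij}^{1/2}\,\mathbf 1(\mathbf P_E\in\text{cell})\big\|\le CL^{-3/2}. \tag{9}$$

To see this, use as coordinates $x_i$, the differences $x_l-x_i$ for $l\in E\setminus\{i\}$, and the positions outside $E$. Then $\mathbf P_E$ is conjugate to $x_i$. A function of $x_i$ with Fourier support in one cell is bounded pointwise by $L^{-3/2}$ times its norm. Since $V$ is integrable, (9) follows.

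The second tool is a Morawetz estimate, based on the positive commutator for repulsive forces [12]. Let $H'$ be $H_B$ with any set of pair potentials removed. Suppose that $u$ has uniformly bounded Sobolev norms, that $u(0)=0$, and that

$$(i\partial_t-H')u=J_0+\sum_{i<j}V_{ij}^{1/2}J_{ij}.$$

With $\langle x\rangle=(1+x^2)^{1/2}$ and time integrals over $[0,TL]$, define

$$M=\sup_t\|u\|,\qquad D^2=\sum_{i<j}\int\|\langle x_i-x_j\rangle^{-7/2}u\|^2dt,\qquad Z(u)=M+D,$$

$$\Theta=\int\|J_0\|\,dt+\sum_{i<j}\Big(\int\|J_{ij}\|^2dt\Big)^{1/2}.$$

Then, for each $s\ge0$,

$$\Theta\prec L^{-s}\quad\Longrightarrow\quad Z(u)\prec L^{-s}. \tag{10}$$

To prove (10), take $\rho=\sum_{i<j}\langle x_i-x_j\rangle$ on $\mathbb R^{3n}$ and $\mathcal M=-i\nabla\rho\cdot\nabla-\frac i2\Delta\rho$. The function $\rho$ is convex, and $\Delta^2\langle x\rangle=-15\langle x\rangle^{-7}$ in three dimensions. Therefore

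$$i[-\tfrac12\Delta,\mathcal M]=-\nabla\cdot(\mathrm{Hess}\,\rho)\nabla-\tfrac14\Delta^2\rho\ \ge\ 15\sum_{i<j}\langle x_i-x_j\rangle^{-7}.$$

Each potential contributes

$$i[V_{ij},\mathcal M]=-V'(|x_i-x_j|)\,\frac{x_i-x_j}{|x_i-x_j|}\cdot\sum_l\big[e(x_i-x_l)-e(x_j-x_l)\big],$$

where $e(x)=x/\langle x\rangle$. This is nonnegative, because $V'\le0$ and $e$ is the gradient of a convex function.

We may suppose $Z\ge L^{-s}$. The coefficients of $\mathcal M$ are bounded. For $0<\theta<1$ we interpolate, $\|v\|_{H^1}\le\|v\|^{1-\theta}\|v\|^\theta_{H^{1/\theta}}$. We apply this to $u$, and to $u$ times a smooth cutoff in $x_i-x_j$, using Hölder's inequality in time in the second case. The result is

$$\sup_t\|\mathcal Mu\|+\Big(\int\|V_{ij}^{1/2}\mathcal Mu\|^2dt\Big)^{1/2}\le C\lambda Z,\qquad\lambda=L^{\theta(s+1/2)}.$$

Integrating the time derivatives of $\|u\|^2$ and $\langle u,\mathcal Mu\rangle$ now gives

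$$M^2\le CZ\Theta,\qquad D^2\le C\lambda Z(M+\Theta).$$

Hence $Z\le C\lambda^2\Theta$. Since $\theta$ is arbitrarily small, (10) follows.

We can now prove $Z(\Pi u_B)\prec L^{-(n+r-2)}$, uniformly in the cells, by induction on $n$ and, for fixed $n$, on $r$. The case $n=1$ is trivial.

First consider a product $u_{B'}u_{B''}$ of sizes $n'+n''=n$. If some block of $\mathcal P$ meets both $B'$ and $B''$, then

$$\|u_{B'}u_{B''}\|_{\mathcal P}\prec L^{-(n+r-3)}. \tag{11}$$

Indeed, fix the momenta in $B''$, and let $r'$ blocks meet $B'$. Each of these blocks confines the momentum of its part in $B'$ to at most eight cells. Integration over $B'$ therefore contributes $L^{-(n'+r'-2)}$ to the norm. The other $r-r'$ blocks, together with the nonempty remainder of $B''$, form a partition of $B''$. The momentum of that remainder is automatically confined to few cells. So $B''$ contributes $L^{-(n''+r-r'-1)}$, which proves (11).

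Let $H'$ retain only the interactions inside the blocks of $\mathcal P$. It commutes with $\Pi$. If $i$ and $j$ lie in different blocks, then $\Pi V_{ij}=\Pi V_{ij}\tilde\Pi$. Here $\tilde\Pi$ is a sum of eight projectors for the coarser partition in which these two blocks are merged. The equation for $\Pi u_B$ has three kinds of sources.

1. There are terms $\Pi V_{ij}u_B$ with $i,j$ in different blocks. By (9), their norm is at most $CL^{-3/2}\|V_{ij}^{1/2}\tilde\Pi u_B\|$. Its time integral is at most $CL^{-1}Z(\tilde\Pi u_B)\prec L^{-(n+r-2)}$, by induction on $r$.

2. There are terms $\Pi V_{ij}u_{B'}u_{B''}$ with $i,j$ in the same block. They equal $V_{ij}^{1/2}J_{ij}$ with $J_{ij}=V_{ij}^{1/2}\Pi u_{B'}u_{B''}$. The momentum of $B'$ lies in few cells, so (9) and (11) give $\|J_{ij}\|\prec L^{-(n+r-2)-1/2}$.

3. There are terms $\Pi V_{ij}u_{B'}u_{B''}$ with $i,j$ in different blocks. We insert $\tilde\Pi$, use (9) twice, and apply (11) to the coarser partition. Their norm is $\prec L^{-3}L^{-(n+r-4)}=L^{-(n+r-2)-1}$.

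Sources of the first and third kind are put into $J_0$. Thus $\Theta\prec L^{-(n+r-2)}$, and (10) closes the induction. Items 2 and 3 also prove (8) for the terms on the right of (7).

A kernel whose arguments are split into two nonempty groups defines an operator. Let $\|f\|_\times$ be the largest norm of these operators, with $\|f\|_\times=0$ when there is only one argument. Suppose that the total momentum of $f$ lies in few cells. Then each cell for the momentum of one group is coupled to few cells for the other. Schur's test gives

$$\|f\|_\times\prec\max_{r=2}\|f\|_{\mathcal P}. \tag{12}$$

In particular, $z=Nu_2$ satisfies

$$\|z\|\prec N/L,\qquad\|z\|_\times\prec\gamma,\qquad \mathrm{tr}(zz^\dagger)^2\prec N^4/L^6=\gamma\eta^2\le L^{-4\varepsilon}. \tag{13}$$

The same bounds hold for the kernel $|\hat z(\mathbf p,\mathbf q)|$. Since $\Lambda_0$ meets $O(L^{3/4})$ cells, we also have

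$$\mathcal S_{\Lambda_0}\prec N^2L^{-13/4}\le\min(\eta,L^{-1/4}). \tag{14}$$

Let us now return to the many-atom system. By (6), in each sector of fixed atom number,

$$\Psi=\exp\Big[-\frac N2+\sum_{n\ge1}\frac{N^{n/2}}{n!}a^\dagger(u_n)\Big]\Omega .$$

We truncate the exponent at a fixed order $\nu\geq3$, to be chosen below. With $c_x=a_x-\sqrt N\phi_t(x)$, we split the truncated exponent as $\Phi_0+U$, where

$$\Phi_0=-\frac N2+\sqrt Na^\dagger(\phi_t)+\frac N2\langle\phi_t\otimes\phi_t,z\rangle+\frac12c^\dagger(z),$$

$$U=c^\dagger(\sqrt N\,z\bar\phi_t)+\sum_{n=3}^\nu\frac{N^{n/2}}{n!}a^\dagger(u_n).$$

The vector $G=e^{\Phi_0}\Omega$ is a pair-excitation state of the type introduced in [13]. It is proportional to $\Xi$, and

$$\|G\|^2=e^{N\mathrm{Re}\langle\phi_t\otimes\phi_t,z\rangle}\det(1-zz^\dagger)^{-1/2}.$$

Two-body unitarity gives $2\,\mathrm{Re}\langle\phi_t\otimes\phi_t,u_2\rangle=-\|u_2\|^2$. This cancels the leading term of the logarithm of the determinant, so

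$$G=e^{i\vartheta}\big[1+O(\mathrm{tr}(zz^\dagger)^2)\big]\,\Xi,\qquad\vartheta=\tfrac N2\mathrm{Im}\langle\phi_t\otimes\phi_t,z\rangle. \tag{15}$$

The state $G$ is the vacuum of the quasiparticles $b$ defined by

$$c=\mathsf Cb+\mathsf Sb^\dagger,\qquad\mathsf C=(1-zz^\dagger)^{-1/2},\qquad\mathsf S=\mathsf Cz .$$

For $k\ge1$, let $\|X\|_k$ be the norm of an operator $X$ on states with at most $k$ quasiparticles. Any normal-ordered monomial $X$ in $b,b^\dagger$, of degree $l\ge1$ and with kernel $g$, obeys

$$\|X\|_k\le C_l\big(k^{1/2}\|g\|+k^{l/2}\|g\|_\times\big). \tag{16}$$

If $X$ contains both $b$ and $b^\dagger$, this is the usual number-operator bound, and only the second term is needed. If $X=b^\dagger(g)$, we may symmetrize $g$. The commutator $[X^\dagger,X]$ is then $l!\|g\|^2$ plus $j$-body operators, $1\le j<l$, whose kernels have operator norm at most $C\|g\|_\times^2$. So the norm $\Gamma_k$ of $X$ on states with exactly $k$ quasiparticles satisfies

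$$\Gamma_k^2\le\Gamma_{k-l}^2+C\big(\|g\|^2+k^{l-1}\|g\|_\times^2\big),$$

with $\Gamma_k=0$ for $k<0$. Iteration gives (16). Pure annihilation follows by taking the adjoint.

From (16) we deduce that every cluster kernel $f$ of $n$ atoms satisfies, uniformly in $k$,

$$\|N^{n/2}a^\dagger(f)\|_k\prec L^2\gamma^n+L\gamma^{n/2}k^{1/2}+(k\gamma)^{n/2}. \tag{17}$$

To prove this, substitute $a^\dagger=\sqrt N\bar\phi_t+c^\dagger$ and use Wick's theorem. The contraction $\langle c^\dagger c^\dagger\rangle$ is $\bar z+\bar z'$, where $z'=zz^\dagger(1-zz^\dagger)^{-1}z$. By (13), $\|z'\|\prec\gamma^2N/L\le\gamma$.

Consider a term in which $s_1$ arguments are contracted with $\sqrt N\bar\phi_t$, $s_2$ pairs with $\bar z$, and $s_3$ pairs with $\bar z'$. It has $l=n-s_1-2s_2-2s_3$ free arguments. Each contraction of the first two types confines the momentum of one block to few cells. Perform these contractions, and split the remaining arguments into $r_0$ blocks. By (8), the resulting kernel has partition norm

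$$\prec N^{n/2}N^{s_1/2}(N/L)^{s_2}L^{-(n+s_1+s_2+r_0-2)}=L^{2-r_0}\gamma^{n/2+s_1/2+s_2}.$$

Each contraction with $\bar z'$ then contributes a factor $\prec\gamma$. In estimating an operator norm, we place the arguments contracted with $\bar z'$ in one of the two groups. Taking $r_0=0,1,2$ and using (12), we find that the final kernel $g$ obeys

$$|g|\prec L^2\gamma^n\quad(l=0),\qquad\|g\|\prec L\gamma^{n-l/2},\quad\|g\|_\times\prec\gamma^{n-l/2}\quad(l\ge1).$$

The bounded operators $\mathsf C$ and $\mathsf S$, acting on the free arguments, change these norms only by constants. Inserting them into (16) gives (17).

We are ready to construct the approximate solution. For $0<\delta<\varepsilon/2$, let

$$K=\lceil L^\delta(1+\eta^2)\rceil,\qquad\Psi_K=\sum_{j=0}^K\frac{U^j}{j!}\,G .$$

This state contains at most $\nu K$ quasiparticles. For $k\le\nu(K+2)$ and large $L$ we have $k\gamma\le L^{-\varepsilon}$, because $\gamma\le L^{-1/2}$ and $\gamma\eta^2\le L^{-4\varepsilon}$. The kernel of the linear term of $U$ has norm $\prec\sqrt N\gamma=\eta$. Together with (17), this yields

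$$\|U\|_k\prec\eta^2+\eta k^{1/2}+(k\gamma)^{3/2},\qquad\text{so}\qquad\|U\|_k\le KL^{-\delta/3}. \tag{18}$$

We claim that, for every $A$, there is a $\nu$ such that

$$\sup_{0\le t\le TL}\|\Psi(t)-\Psi_K(t)\|\le L^{-A}. \tag{19}$$

On functions of $a^\dagger$ applied to $\Omega$, the operator $a_x$ acts as a derivative, and $H$ contains at most two such derivatives. Hence, for $\mathcal E$ a polynomial or the exponential function,

$$(i\partial_t-H)\mathcal E(U)G=\big[\mathcal E(U)Y_0+\mathcal E'(U)Y_1+\mathcal E''(U)Y_2\big]G .$$

The $Y_j$ do not depend on $\mathcal E$. They are polynomials in $a^\dagger$ of degree at most $2\nu$, built from $V$, the $u_n$, and their time derivatives and Laplacians. Their kernels have norms bounded by a power of $L$. The Wick expansion therefore gives $\|Y_j\|_k\le L^C$ for the above values of $k$.

Take $\mathcal E=\exp$. Equation (7) cancels all terms of degree at most $\nu$ and leaves $Y_0+Y_1+Y_2=-\mathcal R$, with

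$$\mathcal R=\sum_{\nu<n\le2\nu}\frac{N^{n/2}}{n!}a^\dagger(w_n).$$

Here $w_n$ is the part of the right side of (7) in which both clusters have at most $\nu$ atoms. It is a cluster kernel, so (17) gives $\|\mathcal R\|_k\prec L^{2-\varepsilon\nu/2}$.

For the truncated exponential we then obtain

$$(i\partial_t-H)\Psi_K=-\mathcal R\Psi_K-(Y_1+Y_2)\frac{U^K}{K!}G-Y_2\frac{U^{K-1}}{(K-1)!}G .$$

By (15) and (18), the last two terms have norm at most $L^Ce^KL^{-\delta(K-1)/3}$. This is $O(L^{-\infty})$, because $K\ge L^\delta$. The first term has norm

$$\prec L^{2-\varepsilon\nu/2}\big(1+\|\Psi-\Psi_K\|\big).$$

At $t=0$ we have $U=0$ and $\Psi_K=\Psi$. Duhamel's formula holds in each atom-number sector, where all functions are smooth. Summing over sectors and choosing $\nu$ large proves (19).

The statistics of the scattered atoms now follow. Outside $\Lambda_0$ we have $a_{\mathbf p}=c_{\mathbf p}$, so the mean of $\mathcal N_\Lambda$ in the normalized state $G$ is $\|\mathbf 1_\Lambda\mathsf S\|^2$, the norm being Hilbert-Schmidt. By (13), this differs from $\mathcal S_\Lambda$ by less than one.

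The operator $X=\mathcal N_\Lambda-\|\mathbf 1_\Lambda\mathsf S\|^2$ is a normal-ordered quadratic form in $b,b^\dagger$. Its $b^\dagger b$ part has a bounded kernel. Its pair part has a kernel with bounded operator norm and with Hilbert-Schmidt norm $\prec N/L$. Thus (16) gives $\|X\|_k\prec k+k^{1/2}N/L$. Since $\eta\le N/L$, for every fixed $j$,

$$\|X^j\Psi_K\|\prec\big[L^\delta(1+\eta)(1+N/L)\big]^j .$$

Markov's inequality with large $j$, combined with (19), proves (3) after renaming $\delta$.

For integer $N$, the $N$-atom component of $\Psi$ is the evolution of $\phi^{\otimes N}$. Its weight is at least a constant times $N^{-1/2}$. So (3) also holds for a definite number of atoms. The exceptional event does not affect the mean, because $\mathcal N_\Lambda$ is bounded by the total atom number, whose moments are polynomial in $L$. The last assertion of (A) then follows from (4), proved below, and (14).

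If $N\le L^{4/3-\varepsilon}$, then $K\le3L^\delta$, and (18) gives $\|U\|_k\prec L^{3\delta/2}\eta\ll1$. Hence $\|\Psi_K-G\|\prec L^{3\delta/2}\eta$. Since $\delta$ is arbitrarily small, (15) and (19) prove (5).

The displacement in $\Xi$ acts only on modes in $\Lambda_0$. For the scattered atoms it therefore suffices to study the squeezed vacuum. With respect to $d\mathbf p_1\cdots d\mathbf p_{2j}/(2j)!$, its momentum distribution and that of the Poisson pair process are, respectively,

$$\det(1-zz^\dagger)^{1/2}\Big|\sum_{\mathsf m}\hat z_{\mathsf m}\Big|^2\qquad\text{and}\qquad e^{-\mathcal S/2}\sum_{\mathsf m}|\hat z_{\mathsf m}|^2 .$$

Here $\mathsf m$ runs over the pairings of the $2j$ momenta, and $\hat z_{\mathsf m}$ is the product of $\hat z$ over the pairs.

The interference terms are bounded in modulus by $(\sum_{\mathsf m}|\hat z_{\mathsf m}|)^2-\sum_{\mathsf m}|\hat z_{\mathsf m}|^2$. Let $\tilde z$ be the operator with kernel $|\hat z|$. Integrating this bound and summing over $j$ gives

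$$\det(1-\tilde z^2)^{-1/2}-e^{\mathcal S/2}\le Ce^{\mathcal S/2}\,\mathrm{tr}\,\tilde z^4 .$$

The two normalization factors differ by a relative amount $O(\mathrm{tr}(zz^\dagger)^2)$. By (13), the total variation distance is $\prec\gamma\eta^2\le\eta$. By (14), the probability that some Poisson pair has a member in $\Lambda_0$ is $\prec\eta$. This completes the proof of (B).

For (C) we use the conservation of atom number. In $\Psi$, the total number has mean and variance $N$. In $\Xi$, its mean is at least $N+\mathcal S$, and Wick's theorem bounds its variance by $C(N+\mathcal S)$. Under the hypotheses of (C), Eq. (4) gives $\mathcal S/\sqrt N\to\infty$. By Chebyshev's inequality, the two states concentrate on opposite sides of $N+\mathcal S/2$. They are therefore asymptotically orthogonal.

It remains to prove (4), which is a two-body problem. Here we use the original functions $f_\pm$. Let $r$ be the relative coordinate and $LX$ the centre of mass, and put $h_0=-\Delta_r$ and $h=h_0+V$. The centre-of-mass propagator does not affect $|\hat u_2|$ and can be dropped.

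We use two standard facts for a smooth, compactly supported $V\ge0$ [14]. First, the operator

$$\mathcal T(E)=1+V^{1/2}(E+i0-h)^{-1}V^{1/2}$$

is norm continuous on the real line, and it is the boundary value of a bounded analytic function in the upper half-plane. Second, Kato's smoothing estimate holds:

$$\Big\|\int e^{ish_0}V^{1/2}J(s)\,ds\Big\|^2\le C\int\|J(s)\|^2ds .$$

Let $\Phi$ be the part of $\phi\otimes\phi$ with one atom in each packet. On the support of $V$, free propagation gives

$$\xi(s):=V^{1/2}e^{-ish_0}\Phi=L^{-3}e^{-iQ^2s}\,V^{1/2}\big[(e^{i\mathbf Q\cdot r}+e^{-i\mathbf Q\cdot r})\,\beta(X,s/L)+O(1/L)\big],$$

where $\beta(X,\tau)=f_+(X-\mathbf Q\tau)f_-(X+\mathbf Q\tau)$. The error is measured in $L^2(dX)$, uniformly in $|r|\le1$ and $s\le TL$.

Extend $\xi$ by zero outside $[0,t]$. By Duhamel's formula, $\zeta(s)=V^{1/2}e^{-ish}\Phi$ is obtained on $[0,t]$ by applying the Fourier multiplier $\mathcal T(E)$ to $\xi$. The space-time norm of $\xi$ is $O(1/L)$, and its spectrum concentrates at $E=Q^2$. Plancherel's theorem thus gives $\zeta=\mathcal T(Q^2)\xi+o(1/L)$ in that norm.

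We have $\mathcal T(Q^2)V^{1/2}e^{\pm i\mathbf Q\cdot r}=V^{1/2}\chi_\pm$, where $\chi_\pm$ are the outgoing scattering states. The scattered wave is $-i\int_0^te^{-i(t-s)h_0}V^{1/2}\zeta(s)\,ds$. By the smoothing estimate, its Fourier transform in $r$ is, up to a phase and an error $o(1/L)$ in norm,

$$\frac{4\pi\mathcal F(\mathbf k)}{(2\pi)^{3/2}L^3}\int_0^te^{i(k^2-Q^2)s}\beta(X,s/L)\,ds,$$

where

$$\mathcal F(\mathbf k)=-\frac1{4\pi}\int e^{-i\mathbf k\cdot r}V(r)(\chi_++\chi_-)\,dr .$$

The function $\mathcal F$ is a Schwartz function, and $\mathcal F(Q\omega)=F(\omega)$.

Now write $d\mathbf k=\frac12\sqrt E\,dE\,d\omega$ and use Plancherel's theorem once more. The squared norm concentrates at $E=Q^2$ and at zero total momentum. Its angular density is

$$\frac{16\pi^2}{(2\pi)^3L^6}\cdot L^3\cdot\frac Q2\cdot2\pi L\,I(\tau)\,|F|^2=\frac{2Q\,I(\tau)}{L^2}|F|^2 .$$

When both atoms belong to the same packet, the same calculation applies with $\beta=f_\pm(X)^2$ and with concentration at $E=0$. The factor $\sqrt E$ then makes the contribution $o(L^{-2})$. This proves (4) and completes the proofs of (A) and (C).

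As an example, consider the Bragg splitting of a Gaussian cloud into packets of $N_\pm$ atoms, with initial densities proportional to $e^{-x^2/L^2}$. Equation (4) gives

$$\mathcal S(t)=\frac{N_+N_-\,\sigma(Q)}{2\pi L^2}\,\mathrm{erf}\!\left(\frac{\sqrt2\,Qt}{L}\right)[1+o(1)]. \tag{20}$$

At low energy $\sigma\to8\pi a_s^2$, where $a_s$ is the scattering length. The prefactor then becomes $4N_+N_-(a_s/L)^2$, the value given by the method of [3] and reproduced in [5]. The independence of the total loss from $Q$ noticed in [5] is thus a low-energy property. In general the loss follows $\sigma(Q)$, and the halo has the angular pattern $|F|^2$.

The validity criterion proposed in [5] is that the kinetic energy should greatly exceed the interaction energy. Here their ratio is of order $L^3/N$, and it diverges throughout our range. Statement (C) shows that this criterion does not guarantee that the undepleted state is accurate. For $L^{4/3}\ll N\le L^{3/2-\varepsilon}$, the loss formula is correct although $\Xi$ is asymptotically orthogonal to the true state.

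The closest rigorous result that we know is that of Caraci, Oldenburg and Schlein [10]. In our units, they prove a quasi-free approximation with error $N^{-1/8}$ for $N=L$, condensate momenta of order $1/L$ and times of order $L^2$. Our times are shorter, but our momenta are of order one and $N$ may exceed $L$ by a power, so that the number of real collisions diverges. At $N=L$ the error in (5) is $N^{-1/2+o(1)}$. The low-density derivation of the quantum Boltzmann equation in [15] holds term by term, without control of the remainder. Number statistics within given quasi-free states are analysed in [16].

Our results have three limitations. They are asymptotic at fixed $V$, $Q$ and $f_\pm$, and we have not computed the constants. We expect the loss formula to remain true for all $N\ll L^2$, but our proof needs $K\gamma\ll1$ and stops at the exponent $3/2$; in particular, it does not reach the Bose-enhanced regime. Finally, (C) concerns the undepleted state and does not exclude every Gaussian approximation.

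In summary, we have derived the spontaneous emission of atoms in a condensate collision from the number-conserving Hamiltonian (1), without the Bogoliubov or Born approximations. The loss and its angular distribution are fixed by the exact two-body amplitude for $N$ up to $L^{3/2-\varepsilon}$. The picture of independent pairs emitted by an undepleted source describes the entire quantum state up to $N=L^{4/3-\varepsilon}$, and that exponent cannot be increased.

---

[1] A. P. Chikkatur et al., Phys. Rev. Lett. **85**, 483 (2000); A. Perrin et al., Phys. Rev. Lett. **99**, 150405 (2007).

[2] N. R. Thomas et al., Phys. Rev. Lett. **93**, 173201 (2004); Ch. Buggle et al., Phys. Rev. Lett. **93**, 173202 (2004).

[3] Y. B. Band, M. Trippenbach, J. P. Burke and P. S. Julienne, Phys. Rev. Lett. **84**, 5462 (2000).

[4] T. Köhler and K. Burnett, Phys. Rev. A **65**, 033601 (2002).

[5] R. Bach, M. Trippenbach and K. Rzążewski, arXiv:cond-mat/0107117.

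[6] V. A. Yurovsky, arXiv:cond-mat/0109463; P. Ziń et al., Phys. Rev. Lett. **94**, 200401 (2005).

[7] P. Ziń and T. Wasak, arXiv:1703.05516.

[8] A. A. Norrie, R. J. Ballagh and C. W. Gardiner, Phys. Rev. Lett. **94**, 040401 (2005); P. Deuar and P. D. Drummond, Phys. Rev. Lett. **98**, 120402 (2007).

[9] C. Boccato, S. Cenatiempo and B. Schlein, arXiv:1509.03837.

[10] C. Caraci, J. Oldenburg and B. Schlein, arXiv:2308.11687.

[11] F. Coester and H. Kümmel, Nucl. Phys. **17**, 477 (1960).

[12] R. Lavine, Commun. Math. Phys. **20**, 301 (1971); M. G. Grillakis and D. Margetis, arXiv:0803.2322.

[13] T. T. Wu, J. Math. Phys. **2**, 105 (1961); see also M. Grillakis, M. Machedon and D. Margetis, Commun. Math. Phys. **294**, 273 (2010).

[14] T. Kato, Math. Ann. **162**, 258 (1966); M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vols. III and IV (Academic Press).

[15] D. Benedetto, F. Castella, R. Esposito and M. Pulvirenti, Commun. Math. Phys. **277**, 1 (2008).

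[16] F. Coudreuse, S. Rademacher and O. Tse, arXiv:2609.10840.
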